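\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\diam}{{\mathrm{diam}}\,}
\newcommand{\osc}{{\mathrm{osc}}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Approximation of contractions by folds]{Approximation of contractions by folds and by Lipschitz neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neural network whose weight matrices have spectral norm at most one, and whose activations are $1$-Lipschitz, computes a contraction between Euclidean spaces. Anil, Lucas, and Grosse asked in 2019 whether such networks, with sorting as the activation, can approximate every real-valued contraction. The answer is shown to be yes. More generally, every contraction from a compact subset of $\R^d$ to $\R^m$ can be approximated with orthogonal weights and with width $d+m+1$, and this remains true for the ReLU activation. When $d=m\ge 2$, no smaller width is possible. The scalar activations that permit approximation are characterized by the failure of a doubling condition. The proofs treat the layers of a network as the contractions associated with polarizations and related rearrangements.
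\end{abstract}
\maketitle

\section{Introduction}

The approximation of continuous functions by neural networks has been well understood since the early 1990s, when Leshno, Lin, Pinkus, and Schocken \cite{LLPS} showed that any continuous activation other than a polynomial will do. Later applications, such as certifying the robustness of a classifier or estimating a Wasserstein distance, call for networks with a prescribed Lipschitz constant. The usual way to secure this is to control each layer separately, by making the weight matrices orthogonal \cite{CBGDU} or by dividing them by their spectral norms \cite{MKKY}. It is then no longer clear which functions can be approximated.

We consider maps from $\R^d$ to $\R^m$ of the form
\begin{equation}\label{net}
g=A_L\circ S_L\circ A_{L-1}\circ\cdots\circ A_1\circ S_1\circ A_0,
\end{equation}
where each $A_i$ is affine, with a linear part of spectral norm at most one, and each activation $S_i$ is a contraction, that is, $1$-Lipschitz for the Euclidean norm. (Full definitions are in Section~\ref{Networks}.) Every such $g$ is a contraction. The problem addressed here is whether every contraction is a uniform limit, on compact sets, of maps of this form.

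The question was raised by Anil, Lucas, and Grosse \cite{ALG}. They showed that with an increasing scalar activation, such as the rectified linear unit (ReLU) $\max\{t,0\}$, a network \eqref{net} whose gradient has unit length almost everywhere must be affine. They proposed instead the GroupSort activation, which sorts the coordinates in blocks, and proved that real-valued contractions can be approximated when the weights are bounded in the $\ell_2\to\ell_\infty$ and $\ell_\infty\to\ell_\infty$ norms. The case of the spectral norm was left open. Their argument, like the quantitative one in \cite{TSB}, forms maxima and minima of networks running in parallel on copies of the input. This is not available for the spectral norm, since $x\mapsto (x,x)$ has norm $\sqrt2$.

Neumayer, Goujon, Bohra, and Unser \cite{NGBU} compared the power of various activations under the spectral norm and returned to the question without resolving it. They, and Prach and Lampert \cite{PL}, obtained positive results for functions of one variable with activations having three linear pieces. Eckstein \cite{Eck} proved a density theorem in which only the Lipschitz constant of the whole network is constrained, and Murari, Furuya, and Sch\"onlieb \cite{MFS} proved others for real-valued residual networks, under constraints of a different kind. As far as we know, the problem for \eqref{net} has remained open for $d\ge 2$, for every choice of activation.

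Our point of view comes from the work of Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK} on rearrangements. They attach to a rearrangement the contraction that describes how it moves the centers of balls. For rearrangements acting along lines parallel to a unit vector $u$, this has the form
\begin{equation}\label{ridge}
\psi(z)=z+\big(\varphi(\langle z,u\rangle)-\langle z,u\rangle\big)u,
\end{equation}
where $\varphi:\R\to\R$ is a contraction; see \cite[Lemma~4.2 and Example~4.5]{BGGK}. Polarization corresponds to $\varphi(t)=|t|$, in which case $\psi$ folds space along a hyperplane. The rearrangements of Solynin and of Brock correspond to $\varphi(t)=\max\{t,0\}$ and $\varphi(t)=bt$. These three maps are precisely the building blocks of \eqref{net}: sorting two coordinates is a fold, ReLU is Solynin's map, and up to isometries a weight matrix is a product of Brock's maps. In a fixed dimension, compositions of folds are severely restricted. By \cite[Theorem~7.1]{BGGK}, a limit of them that is injective on a ball must preserve the volume of that ball. A network, however, can work in more dimensions than its input has, and we determine how many are needed for the restrictions to disappear.

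The main result, Theorem~\ref{approx}, gives an affirmative answer to the question of Anil, Lucas, and Grosse, in a stronger form than was asked for. Every contraction from a compact subset of $\R^d$ to $\R^m$ is a uniform limit of GroupSort networks with orthogonal weights and width $d+m+1$. An error of order $\ee$ on the unit ball is achieved with depth $O(\ee^{-d-7})$. Moreover (see Corollary~\ref{interp}), finite data with Lipschitz constant less than one can be interpolated exactly. The same statements hold for the Householder activation of \cite{SSF} and also for ReLU. The latter may be unexpected, in view of the results on exact representation in \cite{ALG} and \cite{NGBU} and the obstruction for another norm in \cite{HCC}. Example~\ref{zeno} shows in the simplest case how depth overcomes the difficulty.

The proof occupies Sections~\ref{Moving} and~\ref{Hinges}. It uses the motion $(\sqrt{1-t}\,x,\sqrt t\,f(x))$ in $\R^{d+m}$, a form of the leapfrog motion of Alexander \cite{Ale} and of Bezdek and Connelly \cite{BC}, along which all distances decrease. In general this motion cannot be carried out by folds. We add one coordinate of very small amplitude, essentially $\|x\|^2-\|f(x)\|^2$, and let the whole configuration drift rapidly in the new direction. Each point then travels toward all the others, so a fold can advance it while leaving the rest where they are. The new coordinate plays the part of the potential in Rockafellar's theorem on cyclically monotone sets \cite{Roc}, and the procedure is a discrete version of Moreau's sweeping process \cite{Mor}, though neither result is needed.

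Section~\ref{Width} shows that the extra coordinate cannot be spared. When $d=m=n\ge2$, the minimal width is exactly $2n+1$, and the lower bound holds for all scalar activations as well as for those just mentioned; see Corollary~\ref{minwidth}. For comparison, Hanin and Sellke \cite{HS} proved that width $d+m$ suffices for ReLU networks with unconstrained weights. Our example is in the spirit of one of Belk and Connelly \cite{BeC}, who showed that a contraction in $\R^n$ may need $2n$ dimensions to be performed continuously.

In Section~\ref{Activations} we allow arbitrary width and determine all the scalar activations $\sigma$ for which approximation is possible. Theorem~\ref{class} states that they are those for which one of the measures $(1\pm\sigma'(t))\,dt$ fails to be doubling at small scales. Thus ELU and the clipped identity qualify, while $\tanh$ and softplus do not.

We have not found the minimal width for real-valued contractions. This is among the problems listed in Section~\ref{Questions}.

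\section{Preliminaries}\label{Prelim}

We write $o$ for the origin, $B^n$ for the closed unit ball, and $S^{n-1}$ for the unit sphere in $\R^n$. The inner product and Euclidean norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. If $n\le N$, then $\R^n$ is identified with $\R^n\times\{o\}\subset\R^N$. The letter $C$ stands for a positive absolute constant, not necessarily the same at each occurrence.

A {\em contraction} is a map between subsets of Euclidean spaces that increases no distance. By Kirszbraun's theorem \cite{Kir}, a contraction from a subset of $\R^d$ to $\R^m$ extends to one defined on all of $\R^d$. We also use the elementary fact that a map preserving all distances in a set extends to an affine isometric embedding of the affine hull of that set.

The {\em loss} of a contraction $\psi$ on a pair of points is
$$
\lambda_\psi(x,x')=\|x-x'\|^2-\|\psi(x)-\psi(x')\|^2\ge 0.
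$$
Losses add under composition:
\begin{equation}\label{add}
\lambda_{\chi\circ\psi}(x,x')=\lambda_\psi(x,x')+\lambda_\chi(\psi(x),\psi(x')).
\end{equation}

If $h$ is a real function on a finite set, then $\osc h=\max h-\min h$. If $I$ is a bounded interval and $c>0$, then $|I|$ is its length and $cI$ is the concentric interval of length $c|I|$.

\section{Networks and ridge contractions}\label{Networks}

A map $\psi:\R^N\to\R^N$ of the form \eqref{ridge}, where $u\in S^{N-1}$ and $\varphi:\R\to\R$ is a contraction, will be called a {\em ridge contraction}. If $h=\langle z,u\rangle$ and $h'=\langle z',u\rangle$, then
\begin{equation}\label{ridgeloss}
\lambda_\psi(z,z')=(h-h')^2-(\varphi(h)-\varphi(h'))^2.
\end{equation}

Let $-1\le\alpha<1$, and throughout put
$$
\beta=1/(1-\alpha)\ge 1/2.
$$
An {\em $\alpha$-hinge map} is a ridge contraction with
$$
\varphi(t)=t_0+\max\{t-t_0,\alpha(t-t_0)\}
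$$
for some $t_0\in\R$. It fixes each point of the half-space $\{z:\langle z,u\rangle\ge t_0\}$. When $\alpha=0$ it is the nearest-point map onto this half-space. When $\alpha=-1$ it reflects the complementary half-space, and is called a {\em fold}. The conjugate of an $\alpha$-hinge map by a similarity is again an $\alpha$-hinge map, and the same goes for ridge contractions.

A {\em network} is a map \eqref{net}, where $L\ge1$, the $A_i$ are affine contractions, and each $S_i:\R^{N_i}\to\R^{N_i}$ is an activation of one of the following kinds.

\begin{enumerate}
\item[1.] ({\em Scalar})\quad A contraction of $\R$ is applied to each coordinate. It may vary from one coordinate to another.
\item[2.] ({\em GroupSort})\quad The coordinates are divided into blocks, not all of size one, and each block is sorted. The case of blocks of size two is known as MaxMin.
\item[3.] ({\em Householder})\quad The coordinates are divided into blocks, and a fold is applied in each block.
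\end{enumerate}

\noindent The {\em depth} of the network is $L$ and its {\em width} is $\max_i N_i$. It is {\em orthogonal} if $A_0$ is an isometric embedding, $A_1,\dots,A_{L-1}$ are isometries, and the linear part of $A_L$ has orthonormal rows.

By a {\em standard activation with parameter $\alpha$} we mean the function $\max\{t,\alpha t\}$ applied to every coordinate or, when $\alpha=-1$, also a GroupSort or Householder activation. The first type includes ReLU, leaky ReLU, and the absolute value.

\begin{lem}\label{dict}
\noindent{\rm(i)} Let $S$ be a standard activation on $\R^N$ with parameter $\alpha$, let $\Psi$ be a composition of $L$ $\alpha$-hinge maps of $\R^N$, and let $K\subset\R^d\subset\R^N$ be bounded. If $\pi:\R^N\to\R^m$ is affine and its linear part has orthonormal rows, then $\pi\circ\Psi$ agrees on $K$ with an orthogonal network of width $N$ and depth $L$ whose activations all equal $S$.

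\noindent{\rm(ii)} If $g:\R^d\to\R^m$ is a network of width at most $N$, where $N\ge\max\{d,m\}$, then $g$ is the restriction to $\R^d$ of a finite composition of isometries and ridge contractions of $\R^N$.
\end{lem}

\begin{proof}
(i) For each $R>0$, there is a ball of radius $R$ on which $S$ agrees with an $\alpha$-hinge map whose hyperplane passes through the center. For $\max\{t,\alpha t\}$, take the center to be $(0,R,\dots,R)$. For GroupSort, take a center whose blocks are already sorted, with gaps larger than $2R$, except that one pair of consecutive coordinates are equal. For Householder, take a center that lies on the folding hyperplane in one block and at depth greater than $R$ in the fixed half-space in all the others.

Consequently, if $\psi$ is any $\alpha$-hinge map and $E$ is bounded, there is an isometry $J$ with $\psi=J^{-1}\circ S\circ J$ on $E$. Apply this to the factors of $\Psi$ in turn, with $E$ the current image of $K$, and merge adjacent isometries.

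(ii) Extend each $A_i$ to an affine contraction of $\R^N$ that ignores the surplus input coordinates and sets the surplus output coordinates to zero. By the singular value decomposition, this is a composition of isometries and of ridge contractions with $\varphi(t)=bt$, $0\le b\le1$. Extend each $S_i$ by the identity in the surplus coordinates. Scalar and Householder activations are plainly compositions of ridge contractions. So is GroupSort, since a block can be sorted by a fixed sequence of comparisons of pairs, and each of these is a fold.
\end{proof}

\begin{ex}\label{zeno}
{\em Let $L\ge3$, let $\theta_j=\pi(1-j/L)$, and let $\psi_j$, $j=1,\dots,L$, be the nearest-point map onto the half-plane $\{z\in\R^2:\langle z,(\sin\theta_j,-\cos\theta_j)\rangle\ge0\}$. Then $\psi_j$ fixes the positive horizontal axis, and takes the ray at angle $\theta_{j-1}$ to the ray at angle $\theta_j$, multiplying lengths by $\cos(\pi/L)$. Hence $\psi_L\circ\cdots\circ\psi_1$ fixes $(t,0)$ for $t\ge0$ and sends it to $(|t|\cos^L(\pi/L),0)$ for $t<0$. Since $\cos^L(\pi/L)\to1$, as in the familiar Zeno effect, Lemma~\ref{dict}(i) shows that $|t|$ is a limit of orthogonal ReLU networks of width two.\qed}
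\end{ex}

\section{Moving one point at a time}\label{Moving}

In this section, $\alpha\in[-1,1)$ is fixed and all points lie in $\R^N$.

\begin{lem}\label{one}
Let $v\ne o$. There is an $\alpha$-hinge map that takes $p$ to $p+v$ and fixes every point $q$ for which
\begin{equation}\label{onecond}
\langle v,q-p\rangle\ge\beta\|v\|^2.
\end{equation}
\end{lem}

\begin{proof}
Take $u=v/\|v\|$ and $t_0=\langle p,u\rangle+\beta\|v\|$. The fixed half-space is then given by \eqref{onecond}. The point $p$ lies outside it at distance $\beta\|v\|$, so is displaced by $(1-\alpha)\beta\|v\|u=v$.
\end{proof}

The first application is to the radial projection of a finite set onto a sphere.

\begin{lem}\label{sphere}
Let $0<\rho<\rho'$ and $\delta>0$. Let $p_i=c+r_i\omega_i$, $i=1,\dots,k$, where $\rho\le r_i\le\rho'$ and $\omega_i\in S^{N-1}$, and suppose that $\rho\|\omega_i-\omega_j\|\ge\delta$ for $i\ne j$. Then some composition of at most
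$$
k\left\lceil 2(\beta+1)\rho(\rho'-\rho)/\delta^2\right\rceil
$$
$\alpha$-hinge maps takes $p_i$ to $c+\rho\omega_i$ for each $i$.
\end{lem}

\begin{proof}
Divide $[\rho,\rho']$ into the least number of equal parts of length $h\le\delta^2/(2(\beta+1)\rho)$. Suppose that each point is on its original ray from $c$, at a distance from $c$ between $\rho$ and $R$, where $R\ge\rho+h$ is one of the points of division. We move those whose distance exceeds $R-h$ to distance $R-h$, one after another.

If $p=c+r\omega_i$ is such a point, its displacement is $v=-s\omega_i$, where $0<s\le h$. Any other point has the form $q=c+r'\omega_j$, with $j\ne i$ and $\rho\le r'\le R$. Since $1-\langle\omega_i,\omega_j\rangle\ge\delta^2/(2\rho^2)$, we have
$$
\langle v,q-p\rangle=s\big(r-r'+r'(1-\langle\omega_i,\omega_j\rangle)\big)\ge s\left(-h+\frac{\delta^2}{2\rho}\right)\ge\beta sh\ge\beta\|v\|^2.
$$
Lemma~\ref{one} therefore supplies a hinge map that moves $p$ alone. Starting with $R=\rho'$ and repeating, we obtain the result.
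\end{proof}

The second application is to motions in which the velocity of every point is directed toward all the other points. This is more than asking that the mutual distances decrease.

\begin{lem}\label{path}
Let $k\ge2$, let $0<T\le1$, and let $P_1,\dots,P_k:[0,T]\to\R^N$ be of class $C^2$. Suppose that there are $\gamma,M>0$ such that for all $i\ne j$ and $s,t\in[0,T]$,
\begin{equation}\label{inward}
\langle\dot P_i(t),P_j(t)-P_i(t)\rangle\ge\gamma
\end{equation}
and
\begin{equation}\label{bounds}
\|\dot P_i(t)\|^2\le M,\qquad\|\ddot P_i(s)\|\,\|P_j(t)-P_i(t)\|\le M.
\end{equation}
Then some composition of at most $k\lceil(\beta+2)M/\gamma\rceil$ $\alpha$-hinge maps takes $P_i(0)$ to $P_i(T)$ for each $i$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into $\lceil(\beta+2)M/\gamma\rceil$ equal parts, of length $h\le\gamma/((\beta+2)M)$. In the part $[t,t+h]$, we advance the points one after another. When it is the turn of $p=P_i(t)$, its displacement is $v=P_i(t+h)-P_i(t)$, and any other point $q$ is either $P_j(t)$ or $P_j(t+h)$ for some $j\ne i$. By Taylor's formula, \eqref{inward}, and \eqref{bounds},
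$$
\langle v,P_j(t)-p\rangle\ge h\gamma-h^2M/2,\qquad|\langle v,q-P_j(t)\rangle|\le h^2M,\qquad\|v\|^2\le h^2M.
$$
It follows that $\langle v,q-p\rangle\ge(\beta+1/2)h^2M>\beta\|v\|^2$. In particular $v\ne o$, and Lemma~\ref{one} applies.
\end{proof}

\section{Approximation by hinge maps}\label{Hinges}

We now combine the two kinds of motion. Points in $\R^{d+m+1}$ are written as triples in $\R^d\times\R^m\times\R$.

\begin{thm}\label{main}
Let $d,m\ge1$, let $-1\le\alpha<1$, and let $0<\delta,\ee\le1$. Suppose that $x_1,\dots,x_k\in B^d$ and $y_1,\dots,y_k\in\R^m$, where $y_1=o$, satisfy
$$
\|x_i-x_j\|\ge\delta\quad{\text{and}}\quad\|y_i-y_j\|\le(1-\ee)\|x_i-x_j\|
$$
for $i\ne j$. Then there are an $s\in\R$ and a composition $\Psi$ of at most $C\beta k\ee^{-3}\delta^{-4}$ $\alpha$-hinge maps of $\R^{d+m+1}$ such that
$$
\Psi(x_i,o,0)=(v_i,\,y_i,\,s+w_i),\qquad\|v_i\|+|w_i|\le C\sqrt\ee,
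$$
for $i=1,\dots,k$.
\end{thm}

\begin{proof}
If $k=1$, then Lemma~\ref{one} suffices, so assume that $k\ge2$. Note that $\|y_i\|\le2$ for each $i$. Let $\eta=c_0\ee\delta$, where $c_0\in(0,1/2)$ is a small absolute constant to be fixed below.

We first lift the points $(x_i,o,0)$ onto the sphere with radius $\rho=1/\eta$ and center $(o,o,\rho)$. Their distances from the center lie between $\rho$ and $\rho'=\sqrt{\rho^2+1}$, and $\rho(\rho'-\rho)\le1/2$. Their radial projections onto the sphere are
$$
\big(\nu_ix_i,\,o,\,(1-\nu_i)/\eta\big),\qquad\nu_i=(1+\eta^2\|x_i\|^2)^{-1/2}.
$$
Since $1-t/2\le(1+t)^{-1/2}\le1-t/2+t^2/2$ for $t\ge0$, these points can be written as
\begin{equation}\label{lifted}
\big(x_i+\xi_i,\ o,\ \eta(\|x_i\|^2/2+\zeta_i)\big),\qquad\|\xi_i\|\le\eta^2/2,\quad|\zeta_i|\le\eta^2/2.
\end{equation}
Their mutual distances are at least $\delta-\eta^2\ge\delta/2$. By Lemma~\ref{sphere}, they can be reached with at most $C\beta k\delta^{-2}$ hinge maps.

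Next, let $\kappa=\ee/4$ and $T=1/2-\kappa\ge1/4$. For $0\le t\le T$, define
$$
a(t)=\sqrt{1-2t}\quad{\text{and}}\quad b(t)=\frac{t}{T\sqrt{2(t+\kappa)}}.
$$
Then $a(0)=1$, $b(0)=0$, $a(T)=\sqrt{\ee/2}$, and $b(T)=1$. Also $a\dot a=-1$, and
$$
\theta(t)=b(t)\dot b(t)=\frac{1}{(1-\ee/2)^2}\left(1-\frac{\kappa^2}{(t+\kappa)^2}\right)
$$
lies between $0$ and $(1-\ee/2)^{-2}\le4$. Put
$$
p_i(t)=(a(t)x_i,\,b(t)y_i)\quad{\text{and}}\quad\tau_i(t)=\tfrac12\big(\|x_i\|^2-\theta(t)\|y_i\|^2\big).
$$
We have $\langle\dot p_i,p_j-p_i\rangle=-\langle x_i,x_j-x_i\rangle+\theta\langle y_i,y_j-y_i\rangle$, and this gives the identity on which the proof rests:
\begin{equation}\label{key}
\langle\dot p_i,p_j-p_i\rangle+\tau_j-\tau_i=\tfrac12\big(\|x_i-x_j\|^2-\theta\|y_i-y_j\|^2\big).
\end{equation}
For $i\ne j$, the right-hand side is at least
\begin{equation}\label{margin}
\frac{\delta^2}{2}\left(1-\frac{(1-\ee)^2}{(1-\ee/2)^2}\right)\ge\frac{\delta^2}{2}\left(1-\frac{1-\ee}{1-\ee/2}\right)\ge\frac{\ee\delta^2}{4}.
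\end{equation}
Since $1-2t\ge\ee/2$ and $t+\kappa\ge\ee/4$, differentiation yields
\begin{equation}\label{derivs}
\begin{gathered}
|a|+|b|+|\tau_i|\le C,\qquad|\dot a|+|\dot b|\le C\ee^{-1/2},\qquad|\ddot a|+|\ddot b|\le C\ee^{-3/2},\\
|\dot\tau_i|\le C\ee^{-1},\qquad|\ddot\tau_i|\le C\ee^{-2}.
\end{gathered}
\end{equation}

Consider the motion in $\R^{d+m+1}$ given by
$$
P_i(t)=\big(a(t)x_i+\xi_i,\ b(t)y_i,\ \eta(\tau_i(t)+\zeta_i)+t/\eta\big).
$$
As $\theta(0)=0$, it starts at the points \eqref{lifted}. The term $t/\eta$ cancels in $P_j-P_i$ but not in $\dot P_i$, so
$$
\langle\dot P_i,P_j-P_i\rangle=\langle\dot p_i,p_j-p_i\rangle+\dot a\langle x_i,\xi_j-\xi_i\rangle+(1+\eta^2\dot\tau_i)(\tau_j-\tau_i+\zeta_j-\zeta_i).
$$
By \eqref{lifted} and \eqref{derivs}, this differs from the left-hand side of \eqref{key} by at most $C\eta^2/\ee=Cc_0^2\ee\delta^2$. We fix $c_0$ so that this error is at most $\ee\delta^2/8$. Then \eqref{margin} shows that \eqref{inward} holds with $\gamma=\ee\delta^2/8$.

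Moreover, \eqref{derivs} and $\eta\le\ee$ imply that $\|P_j-P_i\|\le C$, $\|\dot P_i\|^2\le C\eta^{-2}$, and $\|\ddot P_i\|\le C\eta^{-2}$. Thus \eqref{bounds} holds with $M=C\ee^{-2}\delta^{-2}$. By Lemma~\ref{path}, at most $C\beta k\ee^{-3}\delta^{-4}$ further hinge maps bring the points to
$$
P_i(T)=\big(\sqrt{\ee/2}\,x_i+\xi_i,\ y_i,\ T/\eta+\eta(\tau_i(T)+\zeta_i)\big).
$$
These have the required form, with $s=T/\eta$.
\end{proof}

\begin{cor}\label{interp}
Let $S$ be a standard activation on $\R^{d+m+1}$. If $X\subset\R^d$ is finite and $f:X\to\R^m$ has Lipschitz constant less than one, there is an orthogonal network of width $d+m+1$, with activation $S$, that equals $f$ on $X$.
\end{cor}

\begin{proof}
Let $X=\{x_1,\dots,x_k\}$. After a dilation, Theorem~\ref{main} applies with $y_i=f(x_i)-f(x_1)$ and suitable $\delta$ and $\ee$. Now use Lemma~\ref{dict}(i) with $\pi(v,y,w)=y+f(x_1)$.
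\end{proof}

The following theorem answers the question in \cite{ALG}.

\begin{thm}\label{approx}
Let $d,m\ge1$, let $S$ be a standard activation on $\R^{d+m+1}$ with parameter $\alpha$, and let $K\subset\R^d$ be compact. Every contraction $f:K\to\R^m$ is a uniform limit on $K$ of orthogonal networks of width $d+m+1$ with activation $S$.

If $K\subset B^d$ and $0<\ee<1$, then such a network $g$ can be chosen with $\|g(x)-f(x)\|\le4\ee$ for all $x\in K$ and with depth at most $C\beta\,3^d\ee^{-d-7}$.
\end{thm}

\begin{proof}
Suppose that $K\subset B^d$. Let $\{x_1,\dots,x_k\}$ be a maximal subset of $K$ whose points are at mutual distances at least $\ee$. Comparing volumes, we find that $k\le(3/\ee)^d$. Apply Theorem~\ref{main} with $\delta=\ee$ and $y_i=(1-\ee)(f(x_i)-f(x_1))$, and let $\pi(v,y,w)=y+f(x_1)$. By Lemma~\ref{dict}(i), $\pi\circ\Psi$ agrees on $K$ with an orthogonal network $g$ of the stated width and depth. We have
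$$
\|g(x_i)-f(x_i)\|=\ee\|f(x_i)-f(x_1)\|\le2\ee.
$$
Each point of $K$ is within distance $\ee$ of some $x_i$, and both $f$ and $g$ are contractions, so $\|g-f\|\le4\ee$ on $K$. For general $K$, conjugate $\Psi$ by a dilation before applying Lemma~\ref{dict}(i).
\end{proof}

If the blocks of a GroupSort activation are all required to have the same size, one simply rounds the width up to a multiple of that size, since hinge maps extend to hinge maps in any higher dimension.

In the language of \cite{BGGK}, the next corollary says that on balls with centers in a compact subset of $\R^n$, polarizations in $\R^{2n+1}$ can imitate any contraction whatever.

\begin{cor}\label{folds}
If $K\subset\R^n$ is compact, every contraction $f:K\to\R^n$ is a uniform limit on $K$ of finite compositions of folds of $\R^{2n+1}$.
\end{cor}

\begin{proof}
We may assume that $K\subset B^n$. Take $\Psi$ and $s$ as in the previous proof, with $d=m=n$ and $\alpha=-1$, and let $J(v,y,w)=(y+f(x_1),v,w-s)$. Then $J$ is an isometry and $\|J\circ\Psi-f\|\le C\sqrt\ee$ on $K$.

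It remains to note that on a bounded set, each isometry agrees with a finite composition of folds. A reflection in a hyperplane that misses the set's convex hull agrees with a fold there. A translation is a product of two reflections in distant parallel hyperplanes, and any reflection is the product of a translation and a reflection in a distant hyperplane.
\end{proof}

\section{The minimal width}\label{Width}

Let $n\ge2$. Our aim is to exhibit a contraction in $\R^n$ for which $2n$ dimensions are not enough. It will fix one rigid set and move another by the isometry $G(w,t)=(-w,t+1)$ of $\R^{n-1}\times\R$. For $a=(z,s)$ and $b=(w,t)$, put
\begin{equation}\label{D}
D(a,b)=\|a-b\|^2-\|a-Gb\|^2=-4\langle z,w\rangle+2(s-t)-1.
\end{equation}
This is affine in each of $a$ and $b$, and it is nondegenerate as a bilinear form in $(a,1)$ and $(b,1)$.

For $z,w\in\R^{n-1}$, let
$$
a(z)=\big(z,\|z\|^2\big)\quad{\text{and}}\quad b(w)=\big(w,\,(n-3)/4-\|w\|^2\big),
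$$
so that
\begin{equation}\label{Dzw}
D(a(z),b(w))=2\left(\|z-w\|^2-(n-1)/4\right).
\end{equation}
Define
$$
A=\big\{a(z):z\in\{0,1,\dots,5\}^{n-1}\big\},\qquad B=\big\{b(w):w\in\{\tfrac12,\tfrac32,\dots,\tfrac92\}^{n-1}\big\},
$$
and $X=A\cup B$. The sets $A$ and $B$ are disjoint and each affinely spans $\R^n$. Let $f:X\to\R^n$ be the identity on $A$ and equal to $G$ on $B$.

By \eqref{Dzw}, $D\ge0$ on $A\times B$, so $f$ is a contraction. Equality holds if and only if $z-w\in\{-1/2,1/2\}^{n-1}$, in which case we call $a(z)$ and $b(w)$ {\em incident}. The graph formed by the incident pairs is connected. A pair of points of $X$ is {\em tight} if $f$ preserves their distance, that is, if both are in $A$, both are in $B$, or they are incident.

Finally, let $a_0=a(1,\dots,1)$ and $b_0=b(5/2,\dots,5/2)$. Then $D(a_0,b_0)>0$, and each of $a_0$ and $b_0$ is incident to $2^{n-1}$ points, whose projections on $\R^{n-1}$ are the vertices of a cube.

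\begin{lem}\label{biaffine}
If $M:\R^n\times\R^n\to\R$ is affine in each variable and vanishes on all incident pairs, then $M$ is a constant multiple of $D$.
\end{lem}

\begin{proof}
Let $Q(z,w)=M(a(z),b(w))$ for $z,w\in\R^{n-1}$. For fixed $\xi\in\{-1/2,1/2\}^{n-1}$, the polynomial $w\mapsto Q(w+\xi,w)$ has degree at most four and vanishes on a grid with five values in each coordinate. It therefore vanishes identically.

Now fix $w$. Then $Q(z,w)$ is the sum of $c(w)\|z\|^2$ and an affine function of $z$, where $c$ is a polynomial. The difference
$$
Q(z,w)-c(w)\left(\|z-w\|^2-(n-1)/4\right)
$$
is affine in $z$ and vanishes at all the points $z=w+\xi$, so it is zero. Putting $z=o$, we see that $c(w)(\|w\|^2-(n-1)/4)$ has degree at most two in $w$, so $c$ is constant. By \eqref{Dzw}, $M=cD/2$ on $A\times B$, and hence everywhere.
\end{proof}

\begin{lem}\label{between}
Suppose that $\Phi:X\to\R^{2n}$ satisfies
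$$
\|f(x)-f(x')\|\le\|\Phi(x)-\Phi(x')\|\le\|x-x'\|
$$
for all $x,x'\in X$.

\noindent{\rm(i)} There is a $\mu\in[0,1]$ such that $\lambda_\Phi=\mu\lambda_f$.

\noindent{\rm(ii)} Suppose that $0<\mu<1$, let $u\in S^{2n-1}$, and let $h(x)=\langle\Phi(x),u\rangle$. Then $a_0$ and $b_0$ are joined by a path of tight pairs $\{x,x'\}$, each with $h(x)\ne h(x')$.
\end{lem}

\begin{proof}
(i) The map $\Phi$ preserves the distances of tight pairs. Its restrictions to $A$ and to $B$ therefore extend to affine isometric embeddings $U,V:\R^n\to\R^{2n}$. The function $\|a-b\|^2-\|Ua-Vb\|^2$ is affine in each variable and vanishes on incident pairs, so it equals $\mu D$ for some $\mu$, by Lemma~\ref{biaffine}. Evaluation at $(a_0,b_0)$ shows that $0\le\mu\le1$.

(ii) By (i), $\Phi$ differs by an isometry of $\R^{2n}$ from the map $x\mapsto(\sqrt{1-\mu}\,x,\sqrt\mu\,f(x))$. Hence
$$
h(x)=\langle x,p\rangle+\langle f(x),q\rangle+c
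$$
for some $c\in\R$ and $(p,q)\ne(o,o)$. The points $(x,f(x))$, $x\in X$, affinely span $\R^{2n}$, because $A$ affinely spans $\R^n$ and the vectors $Gb-b=(-2w,1)$, $b\in B$, span $\R^n$ linearly. Thus $h$ is not constant. Its restrictions to $A$ and to $B$ extend to affine functions $h_A$ and $h_B$ on $\R^n$, and in both of these the last coordinate has the coefficient $p_n+q_n$.

Call a tight pair {\em good} if $h$ takes different values at its points. If $h_A$ is not constant, then any two points of $A$ are joined by a path of at most two good pairs, and similarly for $B$. There are three cases.

Suppose that neither $h_A$ nor $h_B$ is constant. Some incident pair is good, for otherwise $h$ would be constant, the incidence graph being connected. This gives the required path.

Suppose that exactly one of them is constant, say $h_A$. Then $p_n+q_n=0$, so $h_B$ is a nonconstant affine function of the first $n-1$ coordinates. It cannot be constant on the points incident to $a_0$, so one of these forms a good pair with $a_0$, and again the path exists. If instead $h_B$ is constant, argue in the same way at $b_0$.

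If both are constant, their values differ, and every incident pair is good.
\end{proof}

\begin{thm}\label{lower}
The contraction $f:X\to\R^n\subset\R^{2n}$ is not a pointwise limit on $X$ of finite compositions of isometries and ridge contractions of $\R^{2n}$.
\end{thm}

\begin{proof}
Suppose that such compositions $\Psi_\nu$ converge to $f$ on $X$. The restrictions to $X$ of the partial compositions of $\Psi_\nu$, beginning with the identity, will be called its {\em stages}. The passage from a stage $\Phi$ to the next, $\Phi'$, is a {\em step}, with loss $\lambda=\lambda_{\Phi'}-\lambda_\Phi\ge0$. Define
$$
\mu(\Phi)=\lambda_\Phi(a_0,b_0)/D(a_0,b_0).
$$
This increases from $0$ at the first stage to $1+o(1)$ at the last, as $\nu\to\infty$.

We shall use the following remark twice. If $\Phi_\nu$ is a stage of $\Psi_\nu$ for infinitely many $\nu$, then after translations, a subsequence converges to a map $\Phi$ satisfying the hypothesis of Lemma~\ref{between}. The number $\mu$ in that lemma is then $\mu(\Phi)$.

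We claim first that the largest loss of any step of $\Psi_\nu$, on any pair, tends to zero. If not, the remark yields a sequence of steps whose losses converge to $c\lambda_f$ for some $c>0$. Regard these losses as matrices indexed by $X\times X$. By \eqref{ridgeloss}, the loss of a step has the form
$$
(h(x)-h(x'))^2-(\tilde h(x)-\tilde h(x'))^2,
$$
which is a sum of two products $-2h(x)h(x')+2\tilde h(x)\tilde h(x')$, a function of $x$, and a function of $x'$. So it has rank at most four. On the other hand, $\lambda_f$ vanishes on $A\times A$ and $B\times B$ and equals $D$ on $A\times B$. As $D$ is nondegenerate, $\lambda_f$ has rank $2(n+1)\ge6$. This contradiction proves the claim.

Call a stage $\Phi$ {\em central} if $1/4\le\mu(\Phi)\le3/4$. Our second claim is that there is a $c>0$ with the following property for all large $\nu$. If $\Phi$ is a central stage of $\Psi_\nu$, $u\in S^{2n-1}$, and $h=\langle\Phi,u\rangle$, then $a_0$ and $b_0$ are joined by a path of tight pairs $\{x,x'\}$, each with $|h(x)-h(x')|\ge c$. Otherwise, the remark and the compactness of $S^{2n-1}$ would produce a limit contradicting Lemma~\ref{between}(ii).

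Let $\nu$ be large, and consider a step that applies the ridge contraction \eqref{ridge} to a central stage $\Phi$. Let $h=\langle\Phi,u\rangle$ and $h_\pm=h\pm\varphi(h)$, and write $\Delta$ for the absolute difference of the values at a pair of points. Since $h_+$ and $h_-$ are nondecreasing functions of $h$, we have
$$
\lambda=\Delta h_+\,\Delta h_-\quad{\text{and}}\quad\Delta h_++\Delta h_-=2\Delta h.
$$
A pair at which $h$ takes its extreme values has loss $\osc h_+\cdot\osc h_-$. By the first claim this is at most $c^2$, so one of the factors, say $\osc h_-$, is at most $c$. On each pair of the path provided by the second claim, we then have $\Delta h_+\ge c$, and so $\Delta h_-\le\lambda/c$. We may assume that the path repeats no pair. Summing along it, and using $\Delta h_+\le2\,\diam X$ for the pair $\{a_0,b_0\}$, we obtain
\begin{equation}\label{control}
\lambda(a_0,b_0)\le\frac{2\,\diam X}{c}\sum_{\{x,x'\}\ {\text{tight}}}\lambda(x,x').
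\end{equation}
This also holds trivially for a step that applies an isometry.

Now sum \eqref{control} over all steps that start from a central stage. By the first claim, the first stage with $\mu\ge1/4$ has $\mu\le1/4+o(1)$, so the left-hand sides add up to at least $(1/2-o(1))D(a_0,b_0)$. The right-hand sides add up to at most a fixed multiple of the total loss of $\Psi_\nu$ on the tight pairs, which tends to zero. This is impossible.
\end{proof}

\begin{cor}\label{minwidth}
Let $n=\min\{d,m\}\ge2$. There is a contraction from $B^d$ to $\R^m$ that is not a uniform limit of networks of width at most $2n$.

In particular, if $d=m=n\ge2$, then for each type of standard activation, the least width for which all contractions from $B^n$ to $\R^n$ can be approximated is $2n+1$. The dimension in Corollary~\ref{folds} is likewise the least possible for $n\ge2$.
\end{cor}

\begin{proof}
Dilate the example so that $X\subset B^n$, and extend $f$ to $\R^n$ by Kirszbraun's theorem. Precede it by the orthogonal projection of $\R^d$ onto $\R^n$, to obtain a contraction from $\R^d$ to $\R^n\subset\R^m$. Suppose that networks of width at most $2n$ converge to this map on $B^d$. Restricting them to $\R^n$ and projecting their values onto $\R^n$ gives networks from $\R^n$ to $\R^n$, of the same width, that converge to $f$ on $X$. This contradicts Lemma~\ref{dict}(ii) and Theorem~\ref{lower}. The remaining assertions follow from Theorems~\ref{approx} and~\ref{lower}.
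\end{proof}

\section{Arbitrary scalar activations}\label{Activations}

Let $\sigma:\R\to\R$ be a contraction. A {\em $\sigma$-network} is a network, of any width and depth, whose activations apply $\sigma$ to every coordinate. We associate with $\sigma$ the two nonnegative measures
$$
d\mu_\pm=(1\pm\sigma'(t))\,dt.
$$
If $I$ is the interval with endpoints $s$ and $t$, then
\begin{equation}\label{product}
\lambda_\sigma(s,t)=\mu_+(I)\,\mu_-(I).
\end{equation}
A measure $\mu$ on $\R$ is {\em doubling at small scales} if there are $\Gamma\ge1$ and $\ell>0$ such that $\mu(2I)\le\Gamma\mu(I)$ for every interval $I$ with $|I|\le\ell$.

\begin{thm}\label{class}
The following conditions on a contraction $\sigma:\R\to\R$ are equivalent.

\noindent{\rm(i)} For all $d$ and $m$, every contraction from a compact subset of $\R^d$ to $\R^m$ is a uniform limit of $\sigma$-networks.

\noindent{\rm(ii)} The function $|t|$ is a uniform limit on $[-1,1]$ of $\sigma$-networks.

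\noindent{\rm(iii)} At least one of $\mu_+$ and $\mu_-$ is not doubling at small scales.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails, so that both measures are doubling, with common constants $\Gamma\ge 2$ and $\ell\le1$. Let $|r-s|\le\ell/2$ and $|s-t|\le\ell/2$, and let $I$ be the longer of the intervals with endpoints $r,s$ and $s,t$. Then $r,t\in4I$, so \eqref{product} gives
$$
\lambda_\sigma(r,t)\le\Gamma^4\big(\lambda_\sigma(r,s)+\lambda_\sigma(s,t)\big).
$$
Summing over coordinates, we get the same inequality for an activation layer and any three points $p,q,q'$ with $\|p-q\|\le\ell/2$ and $\|q-q'\|\le\ell/2$. It also holds for an affine contraction, whose loss is the square of a seminorm of the difference of the two points. By \eqref{add}, every $\sigma$-network $g:\R\to\R$ satisfies
$$
\lambda_g(-\ell/2,\ell/2)\le\Gamma^4\big(\lambda_g(-\ell/2,0)+\lambda_g(0,\ell/2)\big).
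$$
This passes to limits, but for $|t|$ the left-hand side is $\ell^2$ and the right-hand side is zero. Thus (ii) implies (iii).

Now assume (iii). Let $\cC$ be the class of maps between Euclidean spaces that are uniform limits of $\sigma$-networks on each compact set. This class is closed under composition, under composition with affine contractions, and under locally uniform limits. For $F:\R\to\R$, let $F\oplus\Id_k$ be the map on $\R^{k+1}$ that applies $F$ to the first coordinate and fixes the others.

We first show that $\sigma\oplus\Id_k\in\cC$ for all $k$. The essential supremum of $|\sigma'|$ is $1$, since otherwise both densities $1\pm\sigma'$ would lie between positive constants, contrary to (iii). Choose a point $t_0$ at which $\sigma$ is differentiable and $|\sigma'(t_0)|$ is close to $1$. The function
$$
t\mapsto\pm\sum_{i=1}^{j}j^{-1/2}\big(\sigma(t_0+j^{-1/2}t)-\sigma(t_0)\big)
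$$
is a $\sigma$-network of depth one. With the proper sign, it converges locally uniformly to $|\sigma'(t_0)|\,t$ as $j\to\infty$. Placing $k$ of these side by side with $\sigma$ itself, on separate coordinates, proves the assertion.

Next we show that $\max\{t,0\}\oplus\Id_k\in\cC$. Replacing $\sigma$ by $-\sigma$ if necessary, assume that $\mu_-$ is not doubling at small scales. Let $0<\ee\le1/2$ and $R\ge1$. There are adjacent intervals $I$ and $J$ with
\begin{equation}\label{IJ}
|I|\le\ee,\qquad|J|=\ee|I|,\qquad\mu_-(I)<\ee\mu_-(J).
\end{equation}
For if there were not, we would have $\mu_-((1+2\ee)I)\le(1+2/\ee)\mu_-(I)$ whenever $|I|\le\ee$, and finitely many applications of this would give the doubling property.

Neither $\cC$ nor the conclusion of the previous step is affected if $\sigma(t)$ is replaced by $\sigma(t+t_1)+t_2$ or by $-\sigma(-t)$. We may therefore assume that $\sigma(0)=0$, $I=[0,\ell]$, and $J=[-\ee\ell,0]$. Let $\omega=\mu_-(J)$, so that $0<\omega\le1$, and let $s=\ell/R\le1/2$. Define
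$$
F(t)=s\,\sigma(st)+(1-s^2)t=t-s\big(st-\sigma(st)\big).
$$
If $e=(s,\sqrt{1-s^2})\in S^1$, then $F(t)=\langle e,(\sigma\oplus\Id_1)(te)\rangle$. Consequently $F\oplus\Id_k\in\cC$, and the same holds for the iterates of $F$.

The function $F$ is nondecreasing, since $2s^2\le1$, and $F(0)=0$. Moreover, $t-\sigma(t)$ is the distribution function of $\mu_-$ that vanishes at $0$. From this and \eqref{IJ} we obtain
\begin{align*}
\max\{0,\,t-\ee s\omega\}\le F(t)&\le t&&{\text{for }}0\le t\le R,\\
t\le F(t)&\le0&&{\text{for }}t\le0,\\
F(t)&\ge t+s\omega&&{\text{for }}t\le-\ee R.
\end{align*}
Let $j=\lceil R/(s\omega)\rceil$. The $j$th iterate of $F$ maps $[-R,0]$ into $[-\ee R,0]$, and moves each point of $[0,R]$ by at most $j\ee s\omega\le2\ee R$. It is therefore within $2\ee R$ of $\max\{t,0\}$ on $[-R,R]$. As $\ee$ and $R$ are arbitrary, $\max\{t,0\}\oplus\Id_k\in\cC$.

It follows that every ReLU network belongs to $\cC$, and (i) is now a consequence of Theorem~\ref{approx}.
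\end{proof}

\begin{ex}
{\em (i) A measure that is doubling at small scales and vanishes on some interval vanishes identically. Hence the conditions of Theorem~\ref{class} hold for every contraction $\sigma$ that has slope $1$ on some interval but is not affine. Besides ReLU, this covers ELU, equal to $t$ for $t\ge0$ and to $e^t-1$ for $t<0$, and the clipped identity $\max\{-1,\min\{t,1\}\}$.

(ii) If $\sigma$ is nondecreasing, then $\mu_+$ has density between $1$ and $2$, so only $\mu_-$ matters. For $\sigma=\tanh$, its density $\tanh^2t$ is comparable to $\min\{t^2,1\}$. For the softplus function $\log(1+e^t)$, its density $1/(1+e^t)$ varies by a factor of at most $e$ on intervals of unit length. In both cases $\mu_-$ is doubling at small scales, so $|t|$ cannot be approximated, whatever the width and depth.\qed}
\end{ex}

\section{Questions}\label{Questions}

\begin{prob}
{\em What is the minimal width when $d\ne m$ or $d=m=1$? In particular, can the width $d+2$ provided by Theorem~\ref{approx} for real-valued contractions be reduced to $d+1$?}
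\end{prob}

\begin{prob}
{\em What is the best exponent of $\ee$ in the bound on the depth in Theorem~\ref{approx}? We have made no attempt to optimize it.}
\end{prob}

\begin{prob}
{\em For which of the activations satisfying the conditions of Theorem~\ref{class} can the width be bounded in terms of $d$ and $m$ alone?}
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ale}
R.~Alexander, Lipschitzian mappings and total mean curvature of polyhedral surfaces.~I, {\em Trans. Amer. Math. Soc.} {\bf 288} (1985), 661--678.

\bibitem{ALG}
C.~Anil, J.~Lucas, and R.~Grosse, Sorting out Lipschitz function approximation, in: {\em Proceedings of the 36th International Conference on Machine Learning}, PMLR {\bf 97} (2019), 291--301.

\bibitem{BeC}
M.~Belk and R.~Connelly, Making contractions continuous: a problem related to the Kneser--Poulsen conjecture, preprint, 2007.

\bibitem{BC}
K.~Bezdek and R.~Connelly, Pushing disks apart---the Kneser--Poulsen conjecture in the plane, {\em J. Reine Angew. Math.} {\bf 553} (2002), 221--236.

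\bibitem{BGGK}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Approximation of rearrangements by polarizations, arXiv:2509.02162.

\bibitem{CBGDU}
M.~Cisse, P.~Bojanowski, E.~Grave, Y.~Dauphin, and N.~Usunier, Parseval networks: improving robustness to adversarial examples, in: {\em Proceedings of the 34th International Conference on Machine Learning}, PMLR {\bf 70} (2017), 854--863.

\bibitem{Eck}
S.~Eckstein, Lipschitz neural networks are dense in the set of all Lipschitz functions, arXiv:2009.13881.

\bibitem{HS}
B.~Hanin and M.~Sellke, Approximating continuous functions by ReLU nets of minimal width, arXiv:1710.11278.

\bibitem{HCC}
T.~Huster, C.-Y.~J.~Chiang, and R.~Chadha, Limitations of the Lipschitz constant as a defense against adversarial examples, in: {\em ECML PKDD 2018 Workshops}, pp.~16--29, Springer, Cham, 2019.

\bibitem{Kir}
M.~D.~Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, {\em Fund. Math.} {\bf 22} (1934), 77--108.

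\bibitem{LLPS}
M.~Leshno, V.~Ya.~Lin, A.~Pinkus, and S.~Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, {\em Neural Networks} {\bf 6} (1993), 861--867.

\bibitem{MKKY}
T.~Miyato, T.~Kataoka, M.~Koyama, and Y.~Yoshida, Spectral normalization for generative adversarial networks, in: {\em International Conference on Learning Representations}, 2018.

\bibitem{Mor}
J.~J.~Moreau, Evolution problem associated with a moving convex set in a Hilbert space, {\em J. Differential Equations} {\bf 26} (1977), 347--374.

\bibitem{MFS}
D.~Murari, T.~Furuya, and C.-B.~Sch\"onlieb, Approximation theory for 1-Lipschitz ResNets, arXiv:2505.12003.

\bibitem{NGBU}
S.~Neumayer, A.~Goujon, P.~Bohra, and M.~Unser, Approximation of Lipschitz functions using deep spline neural networks, {\em SIAM J. Math. Data Sci.} {\bf 5} (2023), 306--322.

\bibitem{PL}
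B.~Prach and C.~H.~Lampert, 1-Lipschitz neural networks are more expressive with N-activations, arXiv:2311.06103.

\bibitem{Roc}
R.~T.~Rockafellar, Characterization of the subdifferentials of convex functions, {\em Pacific J. Math.} {\bf 17} (1966), 497--510.

\bibitem{SSF}
S.~Singla, S.~Singla, and S.~Feizi, Improved deterministic $l_2$ robustness on CIFAR-10 and CIFAR-100, in: {\em International Conference on Learning Representations}, 2022.

\bibitem{TSB}
U.~Tanielian, M.~Sangnier, and G.~Biau, Approximating Lipschitz continuous functions with GroupSort neural networks, arXiv:2006.05254.

\end{thebibliography}
\end{document}
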